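# A short proof that the largest small polygon of even order is unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trela proved that for every even $n\ge 8$ there is only one $n$-gon of unit diameter and maximum area. We give a short elementary proof, valid for every even $n\ge6$. Like Trela's, it starts from the Foster–Szabó description of the diameter graph. We then compare two maximizers directly, using one inequality for triangles that follows from Cauchy–Schwarz.

## 1. Introduction

A simple plane polygon is *small* if any two of its vertices are at distance at most $1$. A small $n$-gon is *optimal* if it has maximum area among small $n$-gons. Its *diameters* are the segments of length $1$ joining two vertices. They are the edges of its *diameter graph*.

**Known results.** Reinhardt [8] proved that the regular $n$-gon is optimal for odd $n$. For $n=4$ there are infinitely many optimal polygons. Graham [5] settled $n=6$, and Audet, Hansen, Messine and Xiong [1] settled $n=8$. Henrion and Messine [6] treated $n=10,12$ by numerical global optimization. Ayala Hoffmann and López Gutiérrez [2] certified strict local maxima for even $6\le n\le64$. For constructions in all even orders, see Bingane and Mossinghoff [3].

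The following theorem is the only result from the literature that we use.

**Theorem A (Foster–Szabó [4]).** *For even $n\ge6$, the diameter graph of an optimal $n$-gon consists of a cycle of length $n-1$ and one pendant edge joining the remaining vertex to the cycle.*

Theorem A leaves an $(n-3)$-parameter family of shapes. Starting from it, Trela [9] proved in 2026 that the optimal polygon is unique for every even $n\ge8$. His is the only previous proof that I know. We prove the following.

**Theorem.** *For every even $n\ge6$ an optimal $n$-gon exists, and any two are congruent.*

**What is borrowed and what is new.** The idea of describing a maximizer by the squared distances from its vertices to a distinguished centre is Trela's. For $n\ge8$, so are the statements of Lemmas 1 and 2 below. We reprove them, and use no result of [9]. The contribution is a simpler argument for each of the three main steps.

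1. *Finding the centre.* In [9] this takes $n-1$ multipliers, forces representing the pendant vertex, and two conserved momenta with jumps. We vary the directions of the diameters instead of the vertices. There is then a single vector constraint, and the centre is its multiplier.

2. *Locating the centre.* In [9] this is a case analysis of multiplier equations with four exceptional edges, under the assumption $n\ge8$. Here one inequality treats all edges, and the hexagon is included.

3. *Uniqueness.* In [9] an auxiliary function of $n$ variables is constructed. It is shown to be strictly concave by finding positive expressions for the minors of a $3\times3$ Hessian. We need neither the function nor its Hessian. Instead we estimate one sum in two ways, using the new Lemma 3. The saving comes from the fact that adjacent diameters meet at an angle of at most $\pi/3$, which the concavity proof does not exploit.

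Section 2 contains standard preliminaries, proved for completeness. Sections 3 and 4 contain the argument.

## 2. The star of diameters

**Existence.** By compactness, among sets of at most $n$ points with diameter at most $1$, some set has a convex hull of maximum area. Let $K$ be any such hull. Since discs are strictly convex, the midpoint of a side of $K$ is at distance less than $1$ from every vertex. If $K$ had fewer than $n$ vertices, we could enlarge it by adding a point just outside that midpoint. So $K$ has $n$ vertices, and by scaling its diameter is $1$.

A simple polygon has smaller area than its convex hull unless the two coincide. Hence optimal $n$-gons exist, and all of them are strictly convex.

**The order of the vertices.** Let $P$ be an optimal $n$-gon, with $n\ge6$ even, and put $N=n-1$. By Theorem A its diameters form a cycle $v_0v_1\dots v_{N-1}$ and a pendant edge $v_0w$. Indices are taken modulo $N$.

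Two diameters without a common endpoint cross. Otherwise they would be opposite sides of a convex quadrilateral, whose diagonals would have total length greater than $2$.

Fix $i$. Since $N\ge5$, each cycle vertex other than $v_{i-1},v_i,v_{i+1}$ is an endpoint of an edge of the path $v_{i+2}v_{i+3}\dots v_{i-2}$. Such an edge crosses both $v_iv_{i-1}$ and $v_iv_{i+1}$, so its endpoints lie outside the angle $v_{i-1}v_iv_{i+1}$. Thus $v_{i-1}v_{i+1}$ is a side of $Q=\operatorname{conv}\{v_0,\dots,v_{N-1}\}$. After reversing the labels if necessary, the clockwise order of the vertices of $Q$ is therefore
$$v_0,\ v_2,\ \dots,\ v_{N-1},\ v_1,\ v_3,\ \dots,\ v_{N-2}.$$
The diameter $v_0w$ crosses $v_1v_2$ and $v_{N-2}v_{N-1}$. This places $w$ between $v_{N-1}$ and $v_1$ on the boundary of $P$.

**The angles.** Put $d_i=v_{i+1}-v_i$ and $\gamma_i=\angle v_{i-1}v_iv_{i+1}$. By the order just found, the cycle turns left through $\pi-\gamma_i$ at $v_i$. We have
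$$0<\gamma_i\le\frac\pi3,\qquad \sum_i\gamma_i=\pi. \tag{1}$$
The upper bound holds because $|v_{i+1}-v_{i-1}|\le1$. For the sum, the interior angle of $Q$ at $v_i$ is
$$\angle v_{i+2}v_iv_{i+1}+\angle v_{i-1}v_iv_{i-2}-\gamma_i=\frac{\pi-\gamma_{i+1}}2+\frac{\pi-\gamma_{i-1}}2-\gamma_i .$$
So the exterior angles of $Q$, whose sum is $2\pi$, add up to $2\sum\gamma_i$.

**The area.** Put $h_i=\det(v_i,v_{i+1})$. Then
$$\sin\gamma_i=\det(d_{i-1},d_i)=h_{i-1}+h_i+\det(v_{i+1},v_{i-1}).$$
Summing over $i$ and using the shoelace formula gives
$$\operatorname{area}Q=\frac12\sum_i\sin\gamma_i-\sum_ih_i.$$
Let $\theta=\angle v_1v_0w$. To pass from $Q$ to $P$, replace the area $\frac12\sin\gamma_0$ of the triangle $v_{-1}v_0v_1$ by $\frac12\sin\theta+\frac12\sin(\gamma_0-\theta)$.

Any sufficiently small motion of the vertices that preserves the lengths of the $n$ diameters keeps $P$ small and convex, because all other distances are less than $1$. The area is therefore stationary under such motions. Rotating $w$ about $v_0$ gives $\cos\theta=\cos(\gamma_0-\theta)$. So $v_0w$ bisects the angle $\gamma_0$, and
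$$\operatorname{area}P=\sin\frac{\gamma_0}2+\frac12\sum_{i\ne0}\sin\gamma_i-\sum_ih_i. \tag{2}$$

The angles $\gamma_i$ determine the cycle up to congruence, and the cycle determines $w$. It remains to show that **all optimal $n$-gons have the same angles $\gamma_i$.**

## 3. The centre

Put
$$c_0=\cos\frac{\gamma_0}2,\qquad c_i=\cos\gamma_i\quad(i\ne0).$$
By (1), for every $i$,
$$\tfrac12\le\cos\gamma_i\le c_i<1. \tag{3}$$

The next lemma is an analogue of the fact that a polygon with fixed side lengths and stationary signed area is inscribed in a circle (see [7]).

**Lemma 1.** *There are a point $o$ and a constant $C$ such that the numbers $u_i=|v_i-o|^2$ satisfy*
$$2u_i=c_i+C\qquad\text{for all } i. \tag{4}$$

*Proof.* Rotate each unit vector $d_i$ with angular velocity $\omega_i$, keeping the cycle closed and keeping $v_0w$ on the bisector. The closing condition $\sum d_i=0$ has rank two, since the $d_i$ span the plane. By the implicit function theorem, every $\omega$ with $\sum\omega_id_i=0$ arises from such a motion.

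Along the motion, $\dot\gamma_i=\omega_{i-1}-\omega_i$. Also $\det(z,\dot d_i)=\omega_i\,z\cdot d_i$ for every vector $z$. Hence
$$\sum_i\dot h_i=\sum_i\det(v_i+v_{i+1},\,\dot v_{i+1}-\dot v_i)=\sum_i\omega_i\bigl(|v_{i+1}|^2-|v_i|^2\bigr),$$
where the first equality holds because the terms $\det(v_i,\dot v_i)$ cancel. With $f_i=2|v_i|^2-c_i$, differentiating (2) gives
$$0=2\,\frac{d}{dt}\operatorname{area}P=\sum_ic_i\dot\gamma_i-2\sum_i\dot h_i=\sum_i\omega_i(f_i-f_{i+1}).$$
This holds whenever $\sum\omega_id_i=0$. By linear algebra there is a vector $o$ with $f_{i+1}-f_i=4\,o\cdot d_i$ for all $i$. Thus
$$f_i-4\,o\cdot v_i=2|v_i-o|^2-c_i-2|o|^2$$
does not depend on $i$. ∎

**Lemma 2.** *The point $o$ lies strictly to the left of every directed edge $v_iv_{i+1}$.*

*Proof.* Call the endpoints of the edge $v_j$ and $v_k$, chosen so that $c_j\le c_k$. Let $v_l$ be the other neighbour of $v_j$ on the cycle. The cycle turns left at both ends of the edge, so $v_l$ lies to its left. Choose Cartesian coordinates, of either orientation, in which
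$$v_j=(0,0),\qquad v_k=(1,0),\qquad v_l=(\cos\gamma_j,\sin\gamma_j),$$
and write $o=(x,h)$. We must show that $h>0$.

Expanding the squared distances and using (4),
$$4x=2(1+u_j-u_k)=2+c_j-c_k\le2,$$
$$4(x\cos\gamma_j+h\sin\gamma_j)=2(1+u_j-u_l)=2+c_j-c_l.$$
By the first line and (3), $4x\cos\gamma_j\le2c_j$. The second line then gives
$$4h\sin\gamma_j\ge2-c_j-c_l>0.\qquad∎$$

Write $T(a,b)$ for the triangle with base $1$ and other sides $\sqrt a$ and $\sqrt b$. Let $\alpha(a,b)$ and $\beta(a,b)$ be its base angles adjacent to these two sides, respectively.

By Lemma 2, each triangle $ov_iv_{i+1}=T(u_i,u_{i+1})$ is nondegenerate, and $o$ lies inside each angle $v_{i-1}v_iv_{i+1}$. Therefore
$$\gamma_i=\alpha_i+\beta_{i-1},\qquad\text{where }\ \alpha_i=\alpha(u_i,u_{i+1}),\quad\beta_i=\beta(u_i,u_{i+1}). \tag{5}$$

## 4. Comparing two solutions

When two objects are compared, $\Delta$ denotes the value of a quantity for the second minus its value for the first.

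**Lemma 3.** *Consider two nondegenerate triangles $T(a,b)$, each with $|a-b|\le\frac14$. Put $p=\Delta a$ and $q=\Delta b$. Then*
$$p\,\Delta\alpha+q\,\Delta\beta\ \ge\ -\frac2{\sqrt{15}}\,(p-q)^2.$$

*Proof.* The altitude $h$ of $T(a,b)$ divides the base into parts
$$x=\frac{1+a-b}2,\qquad y=\frac{1-a+b}2,$$
with $a=x^2+h^2$ and $b=y^2+h^2$.

Move $(a,b)$ linearly from the first triangle to the second in unit time, so that $\dot a=p$ and $\dot b=q$. The function $h^2=a-x^2$ is concave in time, so it stays positive and the triangle stays nondegenerate. Throughout the motion, $x,y>0$ and
$$4xy=1-(a-b)^2\ge\tfrac{15}{16}.$$

Differentiating $\cos\alpha=x/\sqrt a$ and $\cos\beta=y/\sqrt b$ gives
$$2h\dot\alpha=\frac xa\,p-(p-q),\qquad 2h\dot\beta=\frac yb\,q+(p-q).$$
Since $x+y=1$, we have $\frac ax+\frac by=1+\frac{h^2}{xy}$. By Cauchy–Schwarz,
$$2h\,(p\dot\alpha+q\dot\beta)=\frac xa\,p^2+\frac yb\,q^2-(p-q)^2\ \ge\ \frac{(p-q)^2}{\frac ax+\frac by}-(p-q)^2=-\frac{h^2(p-q)^2}{xy+h^2}.$$
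Finally,
$$xy+h^2\ge2h\sqrt{xy}\ge\frac{\sqrt{15}}4\,h.$$
Hence $p\dot\alpha+q\dot\beta\ge-\frac2{\sqrt{15}}(p-q)^2$. Integrate over the unit time interval. ∎

**Proposition.** *Any two solutions $(\gamma,u,C)$ of (1), (4) and (5), with all triangles $T(u_i,u_{i+1})$ nondegenerate, have the same angles $\gamma_i$.*

*Proof.* Put $e_i=\Delta c_i$, so that $\Delta u_i=\frac12(e_i+\Delta C)$ by (4). We estimate
$$S=\sum_i\Delta u_i\,\Delta\gamma_i$$
in two ways.

*By vertices.* On $(0,\pi/3]$ the derivative of $c_i$ with respect to $\gamma_i$ lies in $[-\frac{\sqrt3}2,0)$. By the mean value theorem, $e_i\,\Delta\gamma_i\le-\frac2{\sqrt3}e_i^2$. Since $\sum\Delta\gamma_i=0$, the constant $\Delta C$ drops out of $S$, and
$$S=\frac12\sum_ie_i\,\Delta\gamma_i\ \le\ -\frac2{\sqrt{12}}\sum_ie_i^2. \tag{6}$$

*By edges.* By (3) and (4), both solutions satisfy $|u_i-u_{i+1}|\le\frac14$. So (5) and Lemma 3 give
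$$S=\sum_i\bigl(\Delta u_i\,\Delta\alpha_i+\Delta u_{i+1}\,\Delta\beta_i\bigr)\ \ge\ -\frac2{\sqrt{15}}\sum_i\frac{(e_i-e_{i+1})^2}4\ \ge\ -\frac2{\sqrt{15}}\sum_ie_i^2. \tag{7}$$
The last step uses $(e_i-e_{i+1})^2\le2e_i^2+2e_{i+1}^2$.

Since $12<15$, inequalities (6) and (7) force every $e_i$ to vanish. As $c_i$ is strictly decreasing in $\gamma_i$, every $\Delta\gamma_i$ vanishes too. ∎

**Proof of the Theorem.** By Section 2, optimal $n$-gons exist, and each is determined up to congruence by its angles $\gamma_i$. By Sections 2 and 3, each gives a solution of (1), (4) and (5) with nondegenerate triangles. By the Proposition, any two have the same angles, so they are congruent. ∎

## 5. Symmetry and the maximum area

As in [9], the proof also identifies the optimal polygon and its area.

**Corollary.** *Let $n\ge6$ be even. The system (1), (4), (5) has exactly one solution with nondegenerate triangles. In terms of this solution, the maximum area of a small $n$-gon is*
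$$\sin\frac{\gamma_0}2+\frac12\sum_{i\ne0}\sin\gamma_i-\sum_i\sqrt{u_i-\tfrac14(1+u_i-u_{i+1})^2}.$$
*The optimal $n$-gon is symmetric about its pendant diameter.*

*Proof.* An optimal polygon supplies a solution. Two solutions have the same angles, so $\Delta u_i=\frac12\Delta C$ for all $i$. If $\Delta C>0$, each triangle keeps the foot of its altitude and becomes taller. Then all base angles increase, contradicting (5). Exchanging the solutions excludes $\Delta C<0$. So the solution is unique.

The area formula is (2) with the origin at $o$, where by Lemma 2 each $h_i$ is the altitude of $T(u_i,u_{i+1})$.

Since $\alpha(a,b)=\beta(b,a)$, the system is invariant under $i\mapsto-i$. Hence $\gamma_i=\gamma_{-i}$. Reflection in the bisector $v_0w$ exchanges $v_1$ and $v_{-1}$, and so by induction it exchanges $v_i$ and $v_{-i}$ for every $i$. ∎
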